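\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\Real}{\mathbb R}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}

\title[A monotone energy for drift Laplacians]{A monotone energy for almost eigenfunctions of drift Laplacians on conical ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Bernstein's theorem on the asymptotic structure of almost eigenfunctions of the Gaussian drift Laplacian on a weakly conical end. It rests on one differential inequality, for an energy of Kato type that depends on a parameter $\mu\geq 0$. Taking $\mu=0$ gives the trace at infinity and the sharp estimates. Letting $\mu\to\infty$ shows that a function with zero trace vanishes near infinity.
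\end{abstract}
\maketitle

\section{Introduction}
The hypersurfaces of $\Real^{n+1}$ that contract homothetically under mean curvature flow are, after normalization, the solutions of
$$
\mathbf{H}+\frac{\mathbf{x}^\perp}{2}=0.
$$
They are known as \emph{self-shrinkers}. A self-shrinker, possibly with compact boundary, is \emph{asymptotically conical} when its blow-downs converge smoothly, away from the origin, to a regular cone. The following rigidity theorem is due to L. Wang \cite{Wang}.

\begin{thm}\label{WangThm}
Two asymptotically conical self-shrinkers that share their asymptotic cone agree outside some ball.
\end{thm}

Wang's proof is parabolic and builds on the Carleman estimates of Escauriaza, Seregin and \v{S}ver\'ak \cite{ESS}. Bernstein \cite[Theorem 1.2]{B} later derived it from the following elliptic theorem about the drift Laplacian $\LL_0=\Delta-\frac r2\partial_r$. The terminology is recalled in Section \ref{EndSec} and Appendix \ref{TraceSec}.

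\begin{thm}\label{MainThm}
Let $(\Sigma^n,g,r)$ be a weakly conical end with link $L$, and let $\lambda\in\Real$. Assume that $u\in C^2(\Sigma)$ and
$$
|(\LL_0+\lambda)u|\leq Mr^{-2}\left(|u|+|\nabla u|\right),\qquad \int_\Sigma\left(|\nabla u|^2+u^2\right)r^{2-4\lambda}e^{-\frac{r^2}{4}}<\infty .
$$
Then $u$ is asymptotically homogeneous of degree $2\lambda$. Its leading term $A$ lies in $H^1_{loc}(\Sigma)$, its trace $a=\mathrm{tr}^{2\lambda}_\infty u$ lies in $H^1(L)$, and
\begin{equation}\label{AlphaEqn}
\alpha^2:=\int_La^2=\lim_{\rho\to\infty}\rho^{1-n-4\lambda}\int_{\set{r=\rho}}u^2 .
\end{equation}
Furthermore, for some $R_0$ and $K_0$ depending on $u$, and all $R\geq R_0$,
\begin{equation}\label{FirstEst}
\int_{\set{r\geq R}}\Big(u^2+r^2|\nabla u|^2+r^4\big(\partial_ru-\tfrac{2\lambda}{r}u\big)^2\Big)r^{-1-n-4\lambda}\leq\frac{K_0}{R^{n+4\lambda}}\int_{\set{r=R}}u^2
\end{equation}
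and
\begin{equation}\label{SecondEst}
\int_{\set{r\geq R}}\Big(u^2+r^2\big(|u-A|^2+|\nabla u|^2\big)+r^4\big(\partial_ru-\tfrac{2\lambda}{r}u\big)^2\Big)r^{-2-n-4\lambda}\leq\frac{K_0\alpha^2}{R^2}.
\end{equation}
\end{thm}

The proof in \cite[Sections 3--6]{B} compares two frequency functions. It shows in turn that the frequency grows at most linearly, that it has a limit, that the limit is zero and, by an iteration, that it decays quadratically. It also appeals to a local unique continuation theorem.

The purpose of this article is to prove Theorem \ref{MainThm} without any of these steps. We multiply $r^{-2\lambda}u$ by a radial weight depending on a parameter $\mu\geq0$, and apply the divergence theorem once. The result is a monotone quantity on the level sets of $r$ (Proposition \ref{MonoProp}). For $\mu=0$ the growth hypothesis forces this quantity to be non-positive, and the upper bounds follow by integration. If the trace vanishes, the quantity is non-positive for every $\mu$, which is only possible when $u$ vanishes near infinity.

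\begin{rem}
The scheme of the argument is due to Kato \cite{Kato}, who used it for the reduced wave equation: one forms an energy of $r^mu$ on spheres, shows that it is monotone, and makes it positive by taking $m$ large. It was developed by Agmon \cite{Agmon} and Simon \cite{Simon} and, on manifolds, by Kumura \cite{Kumura} and W. Liu \cite{Liu}, among others. The device of making the potential increasing by subtracting a multiple of $1/r$ also comes from this literature. What we add is the choice of weights in \eqref{WeightEqn}, which is adapted to the drift. Unlike $r^m$, each of these weights is bounded, so there is no need to first improve the vanishing of the trace to rapid decay.

The geometric setting, the vector field $\X$, its use in a Rellich identity and the reduction to $\lambda=0$ follow \cite{B}. For other work based on frequency functions see \cite{CM,DS,Khan}, and for Carleman estimates on warped ends see \cite{DPV}.
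\end{rem}

In Section \ref{GeomSec}, which is not needed for Theorem \ref{MainThm}, we recall how Theorem \ref{WangThm} follows and treat the operator associated to self-expanders.

\section{Weakly Conical Ends}\label{EndSec}
Let $\Sigma$ be a smooth manifold of dimension $n\geq2$ with a $C^1$ metric $g$, and let $r:\Sigma\to(R_\Sigma,\infty)$, $R_\Sigma\geq1$, be proper, unbounded and $C^2$. Write $\partial_r=\nabla r$ and $b=|\nabla r|$. As in \cite{B}, we call $(\Sigma,g,r)$ a \emph{weakly conical end} if, for some $\Lambda\geq 0$,
$$
|b-1|\leq\Lambda r^{-4}\leq\tfrac12\quad\mbox{and}\quad|\nabla^2r^2-2g|\leq\Lambda r^{-2}\leq\tfrac12 .
$$
The level sets $S_\rho=\set{r=\rho}$ are then compact $C^2$ hypersurfaces. We denote the gradient along them by $\nabla^\top$ and put $E_\rho=\set{r\geq\rho}$.

Constants implicit in $O(\cdot)$ depend only on $n,\Lambda,M$ and $\lambda$. In particular, they never depend on the parameter $\mu$ introduced below. The letter $K$, without a subscript, denotes a constant that may also depend on the function being studied and may change from line to line.

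Consider the $C^1$ vector field
$$
\X=\frac{r\nabla r}{b^2}=\frac{\nabla r^2}{2b^2}.
$$
It satisfies $\X r=r$ and, for any $C^1$ function $f$,
$$
r\partial_rf=b^2\X f,\qquad r^2|\nabla f|^2=b^2(\X f)^2+r^2|\nabla^\top f|^2 .
$$
By hypothesis, $r\nabla^2r=g-dr\otimes dr+O(r^{-2})$. Taking the trace, contracting with $\nabla r$, and then differentiating $\X$, we obtain
\begin{equation}\label{GeomEqn}
r\Delta r=O(1),\qquad\nabla b^2=O(r^{-3}),\qquad\nabla\X=\mathrm{Id}+O(r^{-2}).
\end{equation}

We use the normalized integrals
$$
\av{f}_\rho=\rho^{1-n}\int_{S_\rho}\frac fb,\qquad\mbox{so that}\qquad\int_{E_R}f\,r^{1-n}=\int_R^\infty\av{f}_\rho\,d\rho
$$
by the co-area formula. Let $\Y$ be a $C^1$ vector field and $q=r\,g(\Y,\nabla r)$. The flux of $\Y$ through $S_\rho$ is $\rho^{n-2}\av{q}_\rho$. By the divergence theorem it is a $C^1$ function of $\rho$, with derivative $\rho^{n-1}\av{\Div\Y}_\rho$. That is,
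\begin{equation}\label{FluxEqn}
\rho\frac{d}{d\rho}\av{q}_\rho=\av{r^2\Div\Y-(n-2)q}_\rho .
\end{equation}

\section{A Monotone Energy for almost $\LL_0$ harmonic functions}
Throughout this section $v\in C^2(\Sigma)$ satisfies
\begin{equation}\label{AlmostEqn}
|\LL_0v|\leq Mr^{-2}\left(|v|+r|\nabla v|\right).
\end{equation}
No growth condition is imposed yet.

Fix $\mu\geq0$. For $t\geq2$ define smooth functions $V$, $k\geq0$ and $\phi$ by
\begin{equation}\label{WeightEqn}
V(t)=\mu\Big(1-\frac1t\Big),\qquad k^2+\frac{t^2}{2}k=V,\qquad\phi(t)=-\int_t^\infty\frac{k(s)}{s}\,ds .
\end{equation}
The integral converges because $k\leq2\mu t^{-2}$. To motivate this choice, consider an exact cone and an eigenfunction of its link with eigenvalue $\mu$. Its product with $e^{-\phi(r)}$ is $\LL_0$ harmonic precisely when $k=r\phi'$ solves $k^2+\frac{r^2}{2}k=\mu+rk'+(n-2)k$. We have dropped the last two terms, and the factor $1-\frac1t$ will absorb the errors.

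The properties we need are
\begin{equation}\label{kEqn}
\phi\leq0,\qquad t\phi'=k,\qquad k^2\leq\mu,\qquad|tk'|\leq2k .
\end{equation}
Only the last needs proof. Differentiating gives $(2k+\frac{t^2}{2})\,tk'=\frac{\mu}{t}-t^2k$. As $\frac\mu t\leq V$, both $\frac\mu t$ and $t^2k$ lie between $0$ and $2k(2k+\frac{t^2}{2})$, and the bound follows.

Regard $V,k$ and $\phi$ as functions on $\set{r\geq2}$ by composing with $r$, and set
$$
w=e^\phi v,\qquad U=b^2V-1,\qquad q=b^2(\X w)^2-r^2|\nabla^\top w|^2+Uw^2 .
$$
The energy is
$$
G_\mu(\rho)=\av{q}_\rho .
$$

\begin{prop}\label{MonoProp}
There are $R_1\geq R_\Sigma+1$ and $K_1\geq0$, independent of $\mu$, so that $\hat G_\mu(\rho)=e^{K_1/\rho^2}G_\mu(\rho)$ satisfies, for all $\rho\geq R_1$,
$$
\hat G_\mu'(\rho)\geq\frac34\,\rho\,e^{K_1/\rho^2}\av{b^2(\X w)^2}_\rho\geq 0 .
$$
\end{prop}

\begin{proof}
All errors will be measured by
$$
P=r^2|\nabla w|^2+(1+\mu)w^2 .
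$$
We first find the equation for $w$. Since $\nabla\phi=kr^{-1}\nabla r$,
$$
r^2e^\phi\LL_0v=r^2\Delta w-b^2\Big(2k+\frac{r^2}{2}\Big)\X w+b^2\Big(k^2+\frac{r^2}{2}k\Big)w-(r^2\Delta\phi)\,w .
$$
By \eqref{AlmostEqn}, the left side is at most $M(|w|+r|\nabla w|+bk|w|)$ in absolute value. By \eqref{GeomEqn} and \eqref{kEqn}, $r^2\Delta\phi=b^2(rk'-k)+kr\Delta r=O(k)$. Hence \eqref{WeightEqn} and $k^2\leq\mu$ give
\begin{equation}\label{wEqn}
r^2\Delta w+Uw=b^2\Big(2k+\frac{r^2}{2}\Big)\X w+O(P^{1/2}).
\end{equation}

Next, consider the Rellich vector field
$$
\Y=2(\X w)\nabla w-\left(|\nabla w|^2-r^{-2}Uw^2\right)\X ,
$$
for which
\begin{equation}\label{qEqn}
r\,g(\Y,\nabla r)=2b^2(\X w)^2-r^2|\nabla w|^2+Uw^2=q .
\end{equation}
In its divergence the two terms containing $\nabla^2w(\X,\nabla w)$ cancel. Using $\nabla\X=\mathrm{Id}+O(r^{-2})$ and $Uw^2=O(P)$, we are left with
$$
r^2\Div\Y=2(\X w)(r^2\Delta w+Uw)+(\X U)w^2-(n-2)(r^2|\nabla w|^2-Uw^2)+O(r^{-2}P).
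$$
By \eqref{GeomEqn}, $\X U=b^2\mu r^{-1}+O(\mu r^{-2})$. Together with \eqref{wEqn} and \eqref{qEqn}, this yields
\begin{align*}
r^2\Div\Y-(n-2)q&=(r^2+4k-2n+4)\,b^2(\X w)^2+\frac{\mu}{r}b^2w^2\\
&\qquad+O\big(|\X w|P^{1/2}+r^{-2}P\big)\\
&\geq\Big(\frac78r^2-2n\Big)b^2(\X w)^2+\frac\mu rb^2w^2-\frac{2K_1}{r^2}P
\end{align*}
for some $K_1=K_1(n,\Lambda,M)$. In the last step we used $k\geq0$ and the absorbing inequality.

Finally, by \eqref{qEqn}, $V\leq\mu$ and $b\geq\frac12$,
$$
P=2b^2(\X w)^2+(b^2V+\mu)w^2-q\leq2b^2(\X w)^2+5\mu b^2w^2-q .
$$
Therefore
$$
r^2\Div\Y-(n-2)q\geq\Big(\frac78r^2-2n-\frac{4K_1}{r^2}\Big)b^2(\X w)^2+\Big(\frac1r-\frac{10K_1}{r^2}\Big)\mu b^2w^2+\frac{2K_1}{r^2}q .
$$
Choose $R_1\geq R_\Sigma+1$ so that, for $r\geq R_1$, the first bracket on the right is at least $\frac34r^2$ and the second is non-negative. This choice does not involve $\mu$. By \eqref{FluxEqn},
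$$
G_\mu'(\rho)\geq\frac34\rho\av{b^2(\X w)^2}_\rho+\frac{2K_1}{\rho^3}G_\mu(\rho)
$$
for $\rho\geq R_1$, which is the claim.
\end{proof}

\section{Asymptotic Estimates and Uniqueness at infinity}
We now apply Proposition \ref{MonoProp} twice. The flow of $\X$ identifies each $S_\rho$ with the link $L$, and we write $f_\rho$ for $f|_{S_\rho}$ viewed as a function on $L$. Thus $\frac{d}{d\rho}f_\rho=\rho^{-1}(\X f)_\rho$. The rescaled metrics $\rho^{-2}g|_{S_\rho}$ converge uniformly to the metric $g_L$ of the link, by \eqref{MetricEqn}. So, with $\|\cdot\|$ the norm of $L^2(L,g_L)$,
\begin{equation}\label{CompareEqn}
\|f_\rho\|^2\asymp\av{f^2}_\rho\quad\mbox{and}\quad\|\nabla_{g_L}f_\rho\|^2\asymp\av{r^2|\nabla^\top f|^2}_\rho ,
\end{equation}
where $\asymp$ means comparable with constants depending only on $n$ and $\Lambda$.

\begin{thm}\label{HarmonicThm}
Let $v\in C^2(\Sigma)$ satisfy \eqref{AlmostEqn} and $\int_\Sigma|\nabla v|^2e^{-r^2/3}<\infty$. There are $a\in H^1(L)$ and a constant $K$ so that, for all $\rho\geq R_1$,
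\begin{enumerate}
\item $\displaystyle\int_{E_\rho}\left(v^2+r^2|\nabla v|^2+r^2(\X v)^2\right)r^{-1-n}\leq K\rho^{-1}$;
\item $\|v_\rho-a\|^2\leq K\rho^{-2}$;
\item if $a=0$, then $v$ vanishes on $S_\rho$.
\end{enumerate}
\end{thm}

\begin{proof}
First take $\mu=0$. Then $w=v$, $U=-1$ and $G_0=J-T$, where
$$
J(\rho)=\av{b^2(\X v)^2}_\rho\quad\mbox{and}\quad T(\rho)=\av{v^2+r^2|\nabla^\top v|^2}_\rho .
$$
As $J\geq G_0$, Proposition \ref{MonoProp} gives $\hat G_0'\geq\frac34\rho\,\hat G_0$, so $e^{-3\rho^2/8}\hat G_0$ is non-decreasing. If $\hat G_0$ were positive somewhere in $[R_1,\infty)$, then for some $c>0$ and all large $\rho$ we would have
$$
\av{r^2|\nabla v|^2}_\rho\geq J(\rho)\geq G_0(\rho)\geq c\,e^{3\rho^2/8}.
$$
Since $\frac38>\frac13$, this contradicts the integrability hypothesis. Hence $\hat G_0(R_1)\leq\hat G_0\leq0$ on $[R_1,\infty)$. In particular $G_0$ is bounded there, and Proposition \ref{MonoProp} can be integrated to infinity. This gives
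\begin{equation}\label{KeyEqn}
T\leq J+K\ \mbox{ on }[R_1,\infty)\qquad\mbox{and}\qquad\int_{R_1}^\infty tJ(t)\,dt\leq K .
\end{equation}
By the second bound we may fix a sequence $\rho_i\to\infty$ with $J(\rho_i)\to0$.

By the co-area formula and \eqref{KeyEqn}, the integral in (1) is at most
$$
\int_\rho^\infty\frac{T+J+4t^2J}{t^2}\,dt\leq K\int_\rho^\infty\left(t^{-2}+J\right)dt\leq\frac K\rho .
$$

For $\sigma>\rho\geq R_1$, the Cauchy--Schwarz inequality, \eqref{CompareEqn} and \eqref{KeyEqn} give
$$
\|v_\sigma-v_\rho\|^2\leq\Big(\int_\rho^\sigma\|(\X v)_t\|\,\frac{dt}{t}\Big)^2\leq K\int_\rho^\infty\frac{dt}{t^3}\int_\rho^\infty tJ(t)\,dt\leq\frac{K}{\rho^2}.
$$
So $v_\rho$ converges in $L^2(L)$ to some $a$, and (2) holds. As $T(\rho_i)$ is bounded, the functions $v_{\rho_i}$ are bounded in $H^1(L)$. By weak compactness, $a\in H^1(L)$.

To prove (3), suppose that $a=0$, so that $\av{v^2}_\rho\to0$, and let $\mu>0$ be arbitrary. Since $\X w=e^\phi(\X v+kv)$, \eqref{kEqn} gives
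$$
G_\mu(\rho_i)\leq\av{b^2(\X w)^2+\mu b^2w^2}_{\rho_i}\leq2J(\rho_i)+3\mu\av{b^2v^2}_{\rho_i},
$$
and the right side tends to $0$. As $\hat G_\mu$ is non-decreasing, $G_\mu(\rho)\leq0$ for every $\rho\geq R_1$. In this inequality discard the term $b^2(\X w)^2$ and divide by $e^{2\phi}$, which is constant on $S_\rho$. Because $b^2V\geq\mu/8$, we obtain
$$
\frac\mu8\av{v^2}_\rho\leq T(\rho)\quad\mbox{for all }\rho\geq R_1 .
$$
Neither $T$ nor $R_1$ depends on $\mu$. Letting $\mu\to\infty$ shows that $\av{v^2}_\rho=0$.
\end{proof}

\section{General almost $\LL_0$ eigenfunctions}
The passage to arbitrary $\lambda$ is a change of variables.

\begin{proof}[Proof of Theorem \ref{MainThm}]
Let $v=r^{-2\lambda}u$. By \eqref{GeomEqn}, $(\LL_0+\lambda)r^{2\lambda}=O(r^{2\lambda-2})$. Hence
\begin{align*}
r^{-2\lambda}(\LL_0+\lambda)u&=\LL_0v+4\lambda r^{-1}\partial_rv+O(r^{-2})v,\\
r^{-2\lambda}\nabla u&=\nabla v+2\lambda r^{-1}v\nabla r,\\
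r^{2-2\lambda}\big(\partial_ru-\tfrac{2\lambda}{r}u\big)&=rb^2\X v+2\lambda r(b^2-1)v .
\end{align*}
The first two identities show that $v$ satisfies \eqref{AlmostEqn}, with a larger $M$, and that $|\nabla v|^2\leq Kr^{-4\lambda}(u^2+|\nabla u|^2)$. So Theorem \ref{HarmonicThm} applies to $v$. Let $a\in H^1(L)$ be the function it provides, and define $A\in H^1_{loc}(\Sigma)$ by $A_\rho=\rho^{2\lambda}a$.

By Theorem \ref{HarmonicThm}(2), $\rho^{-2\lambda}u_\rho\to a$ in $L^2(L)$. Thus $u$ is asymptotically homogeneous of degree $2\lambda$, with leading term $A$ and trace $a$, and \eqref{AlphaEqn} follows from \eqref{MetricEqn}. Moreover, for $R\geq R_1$,
$$
\int_{E_R}|u-A|^2r^{-n-4\lambda}\leq K\int_R^\infty\|v_\rho-a\|^2\,\frac{d\rho}{\rho}\leq\frac{K}{R^2}.
$$
The second and third identities give
$$
u^2+r^2|\nabla u|^2+r^4\big(\partial_ru-\tfrac{2\lambda}{r}u\big)^2\leq Kr^{4\lambda}\left(v^2+r^2|\nabla v|^2+r^2(\X v)^2\right).
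$$
Combine these two bounds with Theorem \ref{HarmonicThm}(1) and with $r^{-1}\leq R^{-1}$ on $E_R$. We get a constant $K_2$ so that, for $R\geq R_1$, the left sides of \eqref{FirstEst} and \eqref{SecondEst} are at most $K_2R^{-1}$ and $K_2R^{-2}$, respectively.

If $\alpha\neq0$, use \eqref{AlphaEqn} to choose $R_0\geq R_1$ with $R^{1-n-4\lambda}\int_{S_R}u^2\geq\frac12\alpha^2$ for all $R\geq R_0$. Then \eqref{FirstEst} and \eqref{SecondEst} hold with $K_0=2K_2\alpha^{-2}$. If $\alpha=0$, then $A=0$, and $u$ vanishes on $E_{R_1}$ by Theorem \ref{HarmonicThm}(3). Both estimates then hold trivially with $R_0=R_1$.
\end{proof}

\begin{rem}\label{WeakerRem}
We only used that $r^{-2\lambda}u$ satisfies the hypotheses of Theorem \ref{HarmonicThm}. In particular, Theorem \ref{MainThm} remains true if $r^{-2}|\nabla u|$ is replaced by $r^{-1}|\nabla u|$ in the differential inequality, and $r^{2-4\lambda}$ by any power of $r$ in the integral condition.
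\end{rem}

\section{Self-Shrinkers and Self-Expanders}\label{GeomSec}
The two deductions in this section are those of \cite{B}, and are included for the reader's convenience.

\begin{proof}[Proof of Theorem \ref{WangThm}]
Call the two self-shrinkers $\Sigma_1$ and $\Sigma_2$, and let $r=|\mathbf{x}|$ on $\Sigma_1$. Outside a large ball the second fundamental form of $\Sigma_1$ satisfies $|\mathrm{II}|\leq Kr^{-1}$, and so $|\mathbf{x}^\perp|=2|\mathbf{H}|\leq Kr^{-1}$. Since $1-b^2=r^{-2}|\mathbf{x}^\perp|^2$ and $|\nabla^2r^2-2g|=2|\mathbf{x}^\perp||\mathrm{II}|$, the part of $\Sigma_1$ outside a large ball is a weakly conical end. By \cite[Lemmas 2.3 and 2.4]{Wang}, outside a compact set $\Sigma_2$ is the normal graph over such an end of a function $u$ with
$$
r|u|+r^2|\nabla u|\leq K\quad\mbox{and}\quad\left|\left(\LL_0+\tfrac12\right)u\right|\leq Kr^{-2}\left(|u|+|\nabla u|\right).
$$
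Theorem \ref{MainThm} applies with $\lambda=\frac12$, and \eqref{AlphaEqn} gives $\alpha=0$. By \eqref{SecondEst}, $u$ vanishes near infinity.
\end{proof}

For self-expanders the relevant operator is $\LL_0^+=\Delta+\frac r2\partial_r$. The next statement recovers \cite[Theorem 7.2]{B}.

\begin{cor}
Let $u$ be a $C^2$ function on a weakly conical end with
$$
|(\LL_0^++\lambda)u|\leq Mr^{-2}\left(|u|+r^{-1}|\nabla u|\right).
$$
If $v=r^{n-2\lambda}e^{r^2/4}u$ has $\int_\Sigma|\nabla v|^2e^{-r^2/3}<\infty$, then the conclusions of Theorem \ref{MainThm} hold with $(u,\lambda)$ replaced by $(v,0)$.
\end{cor}

\begin{proof}
Write $u=e^\psi v$, where $\psi=p\log r-\frac{r^2}{4}$ and $p=2\lambda-n$. Then $\Delta\psi=-\frac n2+O(r^{-2})$ and $|\nabla\psi|^2+\frac r2\partial_r\psi=-\frac p2+O(r^{-2})$, so
$$
e^{-\psi}(\LL_0^++\lambda)u=\LL_0v+2pr^{-1}\partial_rv+O(r^{-2})v .
$$
As $e^{-\psi}|\nabla u|\leq|\nabla v|+O(r)|v|$, the function $v$ satisfies \eqref{AlmostEqn} with a larger $M$. Now apply Remark \ref{WeakerRem}.
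\end{proof}

\appendix
\section{The link and traces at infinity}\label{TraceSec}
We recall the definitions of \cite[Appendix A]{B} and verify the one fact about them used above.

The \emph{link} is $L=S_{R_L}$, where $R_L=R_\Sigma+1$. Since $r$ is proper and $\X r=r$, flowing along $\X$ for time $\log(\rho/R_L)$ defines a map $\theta_\rho:L\to S_\rho$ for every $\rho>R_\Sigma$. The map $(x,\rho)\mapsto\theta_\rho(x)$ is a $C^1$ diffeomorphism from $L\times(R_\Sigma,\infty)$ onto $\Sigma$. We set $f_\rho=f\circ\theta_\rho$ and $g_\rho=\rho^{-2}\theta_\rho^*g$.

If $\xi\neq0$ is tangent to $L$, then $\xi_\rho=d\theta_\rho(\xi)$ solves the linearized flow equation $\rho\frac{D}{d\rho}\xi_\rho=\nabla_{\xi_\rho}\X$. By \eqref{GeomEqn},
$$
\frac{d}{d\rho}\log g_\rho(\xi,\xi)=\frac2\rho\left(\frac{g(\nabla_{\xi_\rho}\X,\xi_\rho)}{|\xi_\rho|^2}-1\right)=O(\rho^{-3}).
$$
Integrating, we see that $g_\rho$ converges uniformly to a continuous metric $g_L$, and that for some $C=C(n,\Lambda)$
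\begin{equation}\label{MetricEqn}
e^{-C/\rho^2}g_L\leq g_\rho\leq e^{C/\rho^2}g_L .
\end{equation}
Integrals and Sobolev spaces on $L$ refer to $g_L$. The \emph{asymptotic cone} is $\Sigma$ with the metric $dr^2+r^2g_L$.

A function $A$ is \emph{homogeneous of degree $d$} if $A_\rho=\rho^da$ for some $a\in L^2(L)$. In the product coordinates above it is clear that $A\in H^1_{loc}(\Sigma)$ when $a\in H^1(L)$. Let $\Pi_\tau$ be the time $\log\tau$ flow of $\X$, which in these coordinates is $(x,\rho)\mapsto(x,\tau\rho)$. A function $u$ is \emph{asymptotically homogeneous of degree $d$}, with \emph{leading term} $A$ and \emph{trace at infinity} $\mathrm{tr}^d_\infty u=a$, if $\Pi_\tau^*(r^{-d}u)\to r^{-d}A$ in $L^2_{loc}$ of the asymptotic cone as $\tau\to\infty$. Explicitly, this means that
$$
\lim_{\tau\to\infty}\int_{s_1}^{s_2}\big\|(\tau\rho)^{-d}u_{\tau\rho}-a\big\|^2\rho^{n-1}\,d\rho=0\quad\mbox{whenever }R_\Sigma<s_1<s_2 .
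$$
In particular, it holds if $\rho^{-d}u_\rho\to a$ in $L^2(L)$.

\end{document}
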